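\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\EA}{{\mathbb{E}}_A}
\newcommand{\Orb}{{\mathcal{O}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{A SHORT PROOF OF THE CARPENTER AND SCHUR--HORN THEOREMS IN TYPE
$\mathrm{II}_1$ FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The Schur--Horn problem for a masa $A$ in a type $\mathrm{II}_1$ factor asks
whether a self-adjoint $x\in A$ that is majorized by $z$ must be the conditional
expectation of an operator with the same distribution as $z$. The carpenter
problem is the case where $z$ is a projection. Dykema, Fang, Hadwin and Smith
solved both problems for the generator and radial masas in free group factors,
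and up to an automorphism for the Cartan masa in the hyperfinite factor.
Ravichandran later solved them for all masas.

We give a short, self-contained proof that applies to every masa. Among the
operators that are majorized by $z$ and have expectation $x$, any point of
$w^*$-continuity of the 2-norm is a solution, and such points exist by Baire's
theorem.
\end{abstract}

\section{Introduction}\label{sec1}

By the theorems of Schur \cite{Sch} and Horn \cite{Ho}, the diagonals of the
self-adjoint matrices with a given list of eigenvalues are exactly the vectors
majorized by that list. In a type $\mathrm{II}_1$ factor $M$, the role of the
diagonal is played by the trace preserving conditional expectation $\EA$ onto a
maximal abelian self-adjoint subalgebra (masa) $A$. Kadison's carpenter problem
\cite{Ka1,Ka2} asks whether $\EA$ maps the projections of $M$ onto the positive
contractions of $A$. The Schur--Horn problem of Arveson and Kadison \cite{A-K}
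asks, more generally, whether $\EA$ maps the norm closed unitary orbit $\Orb(z)$
of a self-adjoint $z\in M$ onto the set of elements of $A$ that $z$ majorizes
(see Section~\ref{sec4} for the definition).

Argerami and Massey \cite{A-M} obtained an approximate solution, and Bhat and
Ravichandran \cite{B-R} an exact one for operators with finite spectrum. Dykema,
Fang, Hadwin and Smith \cite{DFHS} showed that both problems can be solved by
taking extreme points, provided that $\EA$ has a nonzero kernel on every nonzero
corner $eMe$. By passing to nonseparable factors in which this holds, they
settled the generator and radial masas in free group factors, and the Cartan
masa in the hyperfinite factor up to an automorphism of the masa. The theorem
for all masas is due to Ravichandran \cite{Ra}. He solves the problem on a
corner while retaining majorization on the complementary corner, continues by
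transfinite induction, and then refines the construction so that the corners
exhaust the identity.

Our contribution is a simpler proof of all these results. We use the compact
sets of \cite{DFHS}, but in place of an extreme point we take a point where the
2-norm is $w^*$-continuous. It then suffices to have symmetries in $eMe$ whose
expectations tend to zero, and these always exist. One explicit formula corrects
the small error in the expectation. The proof needs no hypothesis on kernels, no
enlargement of the factor, no freeness or uniqueness theorem for Cartan masas,
no eigenvalue functions, and no induction over partial solutions.

Section~\ref{sec2} sets out the method, whose main step is
Lemma~\ref{lem2.3}. The carpenter theorem is an immediate consequence, and is
recorded in Section~\ref{sec3}. In Section~\ref{sec4}, which does not depend on
Section~\ref{sec3}, one lemma on majorization leads to the Schur--Horn theorem
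(Theorem~\ref{thm4.2}). The same lemma gives a short proof of the extreme point
theorem of \cite{DFHS}.

Several of the ideas come from earlier work. The perturbation of an operator in
one of its spectral corners is taken from \cite{DFHS}, and is in the tradition
of the extreme point proofs of Lyapunov theorems \cite{Li,A-A}. The combination
of points of continuity with weakly null perturbations is a standard method for
differential inclusions; see Kirchheim \cite{Ki} and De~Lellis and
Sz\'ekelyhidi \cite{D-S}. A different category argument for Lyapunov's theorem
is given in \cite{M-N}. The inequality for anticommuting symmetries in the proof
of Lemma~\ref{lem2.2} is familiar in quantum information theory (see
\cite{W-W}), and square roots of ratios in $A$ are also used to adjust diagonals
in the $2\times2$ rotations of \cite{Ra}.

\section{A perturbation method}\label{sec2}

Throughout, $M$ is a type $\mathrm{II}_1$ factor with normalized trace $\tau$,
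$\|y\|_2=\tau(y^*y)^{1/2}$, and $A\subseteq M$ is a masa. No separability is
assumed. We identify $(A,\tau)$ with the $L^\infty$-space of a probability
space. A linear map $T\colon M\to M$ is \emph{doubly stochastic} if it is
positive, unital and trace preserving.

By a \emph{continuity point} of a set $K\subseteq M$ we mean a point of $K$ at
which the restriction of $\|\cdot\|_2$ to $K$ is $w^*$-continuous. The first
lemma is a standard fact about semicontinuous functions.

\begin{lem}\label{lem2.1}
The continuity points of a $w^*$-compact set $K\subseteq M$ are $w^*$-dense in
$K$.
\end{lem}

\begin{proof}
Since $\|y\|_2=\sup\{|\tau(yc)|\colon c\in M,\ \|c\|_2\le1\}$, the sets
$K_r=\{y\in K\colon \|y\|_2\le r\}$, $r\in\mathbb{Q}$, are $w^*$-closed. Their
boundaries in $K$ are therefore closed and nowhere dense. By Baire's theorem for
compact Hausdorff spaces, the points lying on none of these boundaries are
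dense. If $y$ is such a point and $r<\|y\|_2<s$ with $r,s\in\mathbb{Q}$, then
$K_s\setminus K_r$ is a neighborhood of $y$ in $K$. So $y$ is a continuity
point.
\end{proof}

Next we find symmetries with small expectation in an arbitrary corner.

\begin{lem}\label{lem2.2}
For each nonzero projection $e\in M$ there are self-adjoint elements
$w_n\in eMe$ with $w_n^2=e$, such that $w_n\to0$ weakly in $L^2(M)$ and
$\EA(w_n)\to0$ almost everywhere.
\end{lem}

\begin{proof}
Repeated halving gives a unital copy of the algebraic tensor product
$\mathbb{M}_2\otimes\mathbb{M}_2\otimes\cdots$ in the type $\mathrm{II}_1$
factor $eMe$. In this copy, let
\[
w_n=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(n-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes1\otimes1\otimes\cdots .
\]
Then $w_n^2=e$, and $w_mw_n=-w_nw_m$ for $m\ne n$. In particular $(w_n)$ is a
bounded orthogonal sequence in $L^2(M)$, so it tends weakly to $0$.

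Let $\chi$ be a character of $A$ and put $c_n=\chi(\EA(w_n))\in\mathbb{R}$. By
anticommutation, $(\sum_{n\le N}c_nw_n)^2=(\sum_{n\le N}c_n^2)e$. As
$\chi\circ\EA$ is a state,
\[
\sum_{n\le N}c_n^2=(\chi\circ\EA)\Big(\sum_{n\le N}c_nw_n\Big)
\le\Big\|\sum_{n\le N}c_nw_n\Big\|=\Big(\sum_{n\le N}c_n^2\Big)^{1/2}.
\]
Since $\chi$ is arbitrary, $\sum_{n\le N}\EA(w_n)^2\le1$ for all $N$. Hence
$\EA(w_n)\to0$ almost everywhere.
\end{proof}

The perturbation $y+\delta w_n$ of an operator $y$ has nearly the same
expectation as $y$. We now modify it so that the expectations agree exactly.

\begin{lem}\label{lem2.3}
Let $y\in M$ be self-adjoint, let $e\in M$ be a nonzero projection, and let
$\delta>0$. There are self-adjoint elements $y_n\in M$ and doubly stochastic
maps $T_n$ such that
\begin{itemize}
\item[\rm (i)] $\EA(y_n)=\EA(y)$;
\item[\rm (ii)] $T_n(y-\delta e)\le y_n\le T_n(y+\delta e)$;
\item[\rm (iii)] $y_n\to y$ in the $w^*$-topology, while
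$\|y_n\|_2^2\to\|y\|_2^2+\delta^2\tau(e)$.
\end{itemize}
\end{lem}

\begin{proof}
With $w_n$ as in Lemma~\ref{lem2.2}, define $h_n\in A$ by
\[
h_n=\left(\frac{\EA(e)}{\EA(e)+|\EA(w_n)|}\right)^{1/2},
\]
where $0/0$ is read as $1$. Since $-e\le w_n\le e$, the function $\EA(w_n)$
vanishes wherever $\EA(e)$ does. Thus $0\le h_n\le1$, $h_n\to1$ almost
everywhere, and
\begin{equation}\label{eq2.1}
h_n^2\,|\EA(w_n)|=(1-h_n^2)\,\EA(e).
\end{equation}
Put
\begin{align*}
T_n(b)&=h_nbh_n+(1-h_n^2)\,\EA(b),\qquad b\in M,\\
v_n&=h_nw_nh_n-h_n^2\,\EA(w_n),\\
y_n&=T_n(y)+\delta v_n .
\end{align*}
The map $T_n$ is positive and unital, and $\EA\circ T_n=\EA$, so it is doubly
stochastic. Since $\EA(v_n)=0$, we have (i). By \eqref{eq2.1},
\[
\pm v_n\le h_neh_n+h_n^2\,|\EA(w_n)|=T_n(e),
\]
which gives (ii).

By bounded convergence, $\|1-h_n\|_2\to0$ and $\|\EA(w_n)\|_2\to0$. Hence
$\|y_n-(y+\delta w_n)\|_2\to0$. Since $w_n\to0$ weakly and
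$\|w_n\|_2^2=\tau(e)$, it follows that $y_n\to y$ weakly in $L^2(M)$ and that
$\|y_n\|_2^2\to\|y\|_2^2+\delta^2\tau(e)$. Finally,
$\|y_n\|\le\|y\|+\delta$ by (ii), so $y_n\to y$ in the $w^*$-topology as well.
\end{proof}

\section{The carpenter problem}\label{sec3}

The method is easiest to see in the case of projections.

\begin{thm}\label{thm3.1}
Let $A$ be any masa in a type $\mathrm{II}_1$ factor $M$. Every $x\in A$ with
$0\le x\le1$ has the form $\EA(p)$ for a projection $p\in M$.
\end{thm}

\begin{proof}
The set $\Gamma_x=\{y\in M\colon 0\le y\le1,\ \EA(y)=x\}$ is $w^*$-compact and
contains $x$, so it has a continuity point $y$ by Lemma~\ref{lem2.1}. Suppose
that $y$ is not a projection. Then $e=1_{(\delta,1-\delta)}(y)\ne0$ for some
$\delta>0$, and $0\le y-\delta e\le y+\delta e\le1$. The elements $y_n$ of
Lemma~\ref{lem2.3} lie in $\Gamma_x$ by (i) and (ii), and so (iii) contradicts
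the choice of $y$.
\end{proof}

\begin{rem}\label{rem3.2}
Theorem~\ref{thm3.1} includes the carpenter theorems for the generator masas in
$L(\mathbb{F}_n)$, $2\le n\le\infty$, and for the radial masa, $2\le n<\infty$
\cite[Theorems 3.1 and 3.4]{DFHS}. It also includes those of \cite{DFHS} for
uncountably generated free groups, for ultrapowers and for the Cartan masa.
\hfill$\square$
\end{rem}

\section{The Schur--Horn problem}\label{sec4}

For a self-adjoint $b\in M$, let $b_+$ be its positive part, $\sigma(b)$ its
spectrum, and $m_b$ its distribution, given by $m_b(B)=\tau(1_B(b))$ for Borel
sets $B\subseteq\mathbb{R}$. The function
\[
t\longmapsto\tau((b-t)_+)=\int_t^\infty m_b((s,\infty))\,ds
\]
is convex on $\mathbb{R}$ and affine on each interval disjoint from
$\sigma(b)$. Its right derivative is $-m_b((t,\infty))$, so it determines $m_b$.
As in \cite{A-K,DFHS}, a self-adjoint $z$ \emph{majorizes} $b$, written
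$b\preceq z$, if $\tau(b)=\tau(z)$ and
\begin{equation}\label{eq4.1}
\tau((b-t)_+)\le\tau((z-t)_+)
\end{equation}
for all $t\in\mathbb{R}$. When $\tau(b)=\tau(z)$, the identity
$(b-t)_+-(t-b)_+=b-t$ shows that \eqref{eq4.1} is equivalent, for each
individual $t$, to
\begin{equation}\label{eq4.2}
\tau((t-b)_+)\le\tau((t-z)_+).
\end{equation}
The norm closure $\Orb(z)$ of the unitary orbit of $z$ consists exactly of the
self-adjoint $y\in M$ with $m_y=m_z$ (\cite{Kam}, \cite[Theorem 5.4]{A-K}). We
use this standard fact only to state the conclusions in terms of orbits.

We will need the elementary formula
\begin{equation}\label{eq4.3}
\tau(b_+)=\max\{\tau(bc)\colon c\in M,\ 0\le c\le1\},
\end{equation}
in which the maximum is attained at the support of $b_+$. For self-adjoint
$b,d\in M$ and a doubly stochastic map $T$, it gives
\begin{equation}\label{eq4.4}
b\le T(d)\quad\Longrightarrow\quad\tau(b_+)\le\tau(d_+),
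\end{equation}
because $\tau(bc)\le\tau(T(d_+)c)\le\tau(T(d_+))=\tau(d_+)$ when $0\le c\le1$.

The next lemma takes the place of the inequalities $0\le y\pm\delta e\le1$ in
the proof of Theorem~\ref{thm3.1}. Its case $T=\mathrm{id}$ is the substance of
the proof of \cite[Theorem 5.3]{DFHS}, and is closely related to Ryff's theorem
on extreme points \cite{Ry}.

\begin{lem}\label{lem4.1}
Let $y,z\in M$ be self-adjoint, with $y\preceq z$ and $m_y\ne m_z$. There are a
nonzero projection $e\in M$ and a number $\delta>0$ with the following property.
If $b\in M$ is self-adjoint, $\tau(b)=\tau(z)$, and
\[
T(y-\delta e)\le b\le T(y+\delta e)
\]
for some doubly stochastic map $T$, then $b\preceq z$.
\end{lem}

\begin{proof}
The function
\[
g(t)=\tau((z-t)_+)-\tau((y-t)_+)=\tau((t-z)_+)-\tau((t-y)_+)
\]
is continuous and nonnegative, vanishes for large $|t|$, and is not identically
zero. Let $s$ be the largest point at which it attains its maximum. Then
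$g(s)>\frac12(g(s-r)+g(s+r))$ for every $r>0$, so $g$ is not convex near $s$.
But $g$ is convex on each interval disjoint from $\sigma(y)$, and hence
$s\in\sigma(y)$. Choose $\delta>0$ so that $g\ge\delta$ on
$[s-2\delta,s+2\delta]$, and let $e=1_{(s-\delta,s+\delta)}(y)$, which is
nonzero. Let $b$ and $T$ be as in the statement.

Suppose that $t\ge s$. By the functional calculus for $y$, the difference
$(y+\delta e-t)_+-(y-t)_+$ is at most $\delta$, and is zero if
$t\ge s+2\delta$. So its trace is at most $g(t)$. Since
$b-t\le T(y+\delta e-t)$, \eqref{eq4.4} yields
\[
\tau((b-t)_+)\le\tau((y+\delta e-t)_+)\le\tau((y-t)_+)+g(t)=\tau((z-t)_+).
\]
Suppose that $t\le s$. Now $(t-y+\delta e)_+-(t-y)_+$ is at most $\delta$, and
is zero if $t\le s-2\delta$. Since $t-b\le T(t-y+\delta e)$, we obtain
\[
\tau((t-b)_+)\le\tau((t-y+\delta e)_+)\le\tau((t-y)_+)+g(t)=\tau((t-z)_+).
\]
Thus \eqref{eq4.1} or \eqref{eq4.2} holds for every $t$, and $b\preceq z$.
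\end{proof}

For self-adjoint $x\in A$ and $z\in M$ with $x\preceq z$, let
\[
\Delta_{x,z}=\{y\in M\colon y=y^*,\ y\preceq z,\ \EA(y)=x\}.
\]
This set contains $x$. It is convex and $w^*$-closed, by \eqref{eq4.3} and the
normality of $\EA$. Taking $t=\max\sigma(z)$ in \eqref{eq4.1} and
$t=\min\sigma(z)$ in \eqref{eq4.2} gives
\begin{equation}\label{eq4.5}
\min\sigma(z)\le y\le\max\sigma(z),\qquad y\in\Delta_{x,z},
\end{equation}
so it is $w^*$-compact.

\begin{thm}\label{thm4.2}
Let $A$ be any masa in a type $\mathrm{II}_1$ factor $M$, and let $x\in A$ and
$z\in M$ be self-adjoint with $x\preceq z$. Then $x=\EA(y)$ for some
$y\in\Orb(z)$. Moreover, such elements $y$ are $w^*$-dense in $\Delta_{x,z}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem2.1}, it suffices to show that $m_y=m_z$ for every continuity
point $y$ of $\Delta_{x,z}$. If $m_y\ne m_z$, take $e$ and $\delta$ from
Lemma~\ref{lem4.1}, and then $y_n$ from Lemma~\ref{lem2.3}. By (i),
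$\EA(y_n)=x$, and so $\tau(y_n)=\tau(z)$. By (ii) and Lemma~\ref{lem4.1},
$y_n\preceq z$. Thus $y_n\in\Delta_{x,z}$, and (iii) shows that $y$ is not a
continuity point.
\end{proof}

As special cases we obtain the Schur--Horn theorems of \cite{DFHS}. For the
Cartan masa, the automorphism and the norm closure that appear there are not
needed.

\begin{cor}\label{cor4.3}
Let $A\subseteq M$ be a generator masa or the radial masa in $L(\mathbb{F}_n)$,
$2\le n<\infty$, or the Cartan masa in the hyperfinite $\mathrm{II}_1$ factor.
Then $x\in\EA(\Orb(z))$ whenever $x\in A^+$ is majorized by $z\in M^+$.
\end{cor}

Lemma~\ref{lem4.1} also gives \cite[Theorem 5.3]{DFHS}, which has an extra
hypothesis but concerns all extreme points.

\begin{cor}\label{cor4.4}
In the setting of Theorem~\ref{thm4.2}, suppose that $\EA$ has a nonzero kernel
on $eMe$ for every nonzero projection $e\in M$. Then $\Orb(z)$ contains all the
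extreme points of $\Delta_{x,z}$.
\end{cor}

\begin{proof}
Let $y\in\Delta_{x,z}$ with $m_y\ne m_z$, and take $e$ and $\delta$ from
Lemma~\ref{lem4.1}. The kernel of $\EA$ on $eMe$ is closed under adjoints, so it
contains a self-adjoint $w$ with $\|w\|=\delta$. Then
$-\delta e\le w\le\delta e$, and the lemma with $T=\mathrm{id}$ gives
$y\pm w\in\Delta_{x,z}$. So $y$ is not extreme.
\end{proof}

\begin{rem}\label{rem4.5}
(i)\quad The definition of $\Delta_{x,z}$ in \cite{DFHS} also requires
$0\le y\le1$. The theorem there is to be read with the normalization
$0\le z\le1$, without which no such $y$ can lie in $\Orb(z)$. The two
definitions then agree, by \eqref{eq4.5}.

\medskip

\noindent (ii)\quad Taking $T=\mathbb{E}_A$ in \eqref{eq4.4} gives the Schur
inequality $\EA(y)\preceq y$ of \cite[Theorem 7.2]{A-K}. Together with
Theorem~\ref{thm4.2}, this shows that
\[
\EA(\Orb(z))=\{x\in A\colon x=x^*,\ x\preceq z\}.
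\]

\noindent (iii)\quad The maximality of $A$ was never used, and factoriality is
needed only to describe $\Orb(z)$ by distributions. So Theorem~\ref{thm3.1}, and
Theorem~\ref{thm4.2} with the conclusion $m_y=m_z$, hold for every unital
abelian von Neumann subalgebra of a type $\mathrm{II}_1$ von Neumann algebra
with a faithful normal tracial state.\hfill$\square$
\end{rem}

\end{document}
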